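\documentclass[a4paper,oneside]{article}
\usepackage[scale=0.80,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GR}{\mathsf{GRAD}_c\,}
\newcommand{\Rc}{\mathsf{R}_c}
\newcommand{\Hc}{\mathsf{H}_c}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eh}{\varepsilon_h}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{Second-Order Convergence of Compatible Discrete Operator Schemes\\ on Non-Barycentric Dual Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
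Compatible Discrete Operator schemes for elliptic problems approximate the potential to second order when the dual mesh is barycentric. We consider an arbitrary dual mesh and any stable and consistent discrete Hodge operator, for both vertex-based and cell-based schemes. We show that, up to $O(h^2)$, the $L^2$-error is given by an explicit bilinear form that does not involve the Hodge operator. This form is of second order on circumcentric and Voronoi meshes. We thereby prove the conjectured superconvergence of the two-point flux scheme on unstructured triangular and tetrahedral meshes, and that of Discrete Exterior Calculus for the Poisson problem in three dimensions. Second order does not hold for every dual mesh, and we give a necessary and sufficient condition for it away from the boundary. On an orthogonal mesh, the condition is that the weights of the underlying power diagram be of order $h^2$. Finally, we prove error estimates of order $h^2|\log h|$ in the maximum norm.
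\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polyhedron. We consider the problem
\begin{equation}\label{eq:pde}
-\dv(\lambda\nabla p)=s\quad\text{in }\Omega,\qquad p=0\quad\text{on }\partial\Omega,
\end{equation}
for the potential $p$, where $s\in L^2(\Omega)$ and the conductivity $\lambda$ is symmetric, bounded and uniformly positive definite. The Compatible Discrete Operator (CDO) schemes of Bonelle and Ern~\cite{BE} use a primal and a dual mesh, and approximate only the relation between gradient and flux, by a discrete Hodge operator. Stability and $\mathbb P_0$-consistency of this operator give first-order energy estimates. The second-order $L^2$-estimate of~\cite{BE} requires more: the dual mesh is barycentric, and the Hodge operator comes from local reconstruction functions. Our aim is to determine what second-order convergence actually depends on.

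The question matters most for orthogonal meshes, on which the Hodge operator can be diagonal and the dual mesh is in general not barycentric. The cell-based scheme is then the Two-Point Flux Approximation (TPFA); see Eymard \textit{et al.}~\cite{EGH,EGH2}. Its second-order convergence at the circumcenters of a triangulation is a long-standing conjecture. Omnes~\cite{O11} proved this order, in two dimensions, for a function reconstructed from two schemes on dual meshes. Droniou and Nataraj~\cite{DN} proved it for the scheme itself on three families of planar triangulations, generated from a fixed pattern by subdivision, symmetry or translation. The vertex-based scheme with circumcentric dual mesh is that of Discrete Exterior Calculus (DEC). Schulz and Tsogtgerel~\cite{ST} proved first-order convergence, observed second order in three dimensions, and left its explanation as an open problem. Guzm\'an and Potu~\cite{GP} obtained superconvergence under symmetry assumptions on the mesh.

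Section~\ref{sec:set} writes the vertex-based and cell-based schemes in a common form and states the design conditions. Section~\ref{sec:alg} identifies the leading term of the error (Theorem~\ref{th:lead}). The starting point is the Aubin--Nitsche argument in fully discrete form, as in Di Pietro and Droniou~\cite{DD}.

Section~\ref{sec:L2} proves the second-order $L^2$-estimate (Theorem~\ref{th:L2}). It covers the barycentric case for every Hodge operator, which is close to known results~\cite{BE,BLS}. It also covers unstructured circumcentric and Voronoi meshes in two and three dimensions, which to our knowledge is new for TPFA and for three-dimensional DEC. The key observation is that, on such meshes, the vector from a point to the node of its control volume is the gradient of a continuous function of size $h^2$. This function is the power function of computational geometry (see Aurenhammer~\cite{Au}). It provides on every mesh the compensation between circumcenters and barycenters that is verified patch by patch in~\cite{DN}.

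Section~\ref{sec:iff} gives a necessary and sufficient condition for a prescribed rate (Theorem~\ref{th:iff}), and shows that the design conditions alone do not yield second order. Section~\ref{sec:max} extends the second-order estimate to the maximum norm, up to one logarithm (Theorem~\ref{th:max}). It borrows weighted norms and dyadic decompositions from finite element theory; see Frehse and Rannacher~\cite{FR}, Schatz and Wahlbin~\cite{SW}, and, for virtual elements on polygons, He and Guo~\cite{HG}. Conclusions are drawn in Section~\ref{sec:concl}, and two technical proofs are given in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Discrete setting}\label{sec:set}

We assume that $\Omega$ is partitioned into finitely many Lipschitz polyhedra $\Omega_j$ on each of which $\lambda$ is Lipschitz. We write $\|\cdot\|_k$ for the broken $H^k$-norm on this partition. The notation $A\ls B$ means $A\le CB$, where $C$ depends only on $\Omega$, $\lambda$ and the constants in our assumptions. Elliptic regularity is assumed throughout:
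\begin{itemize}
\item[(R)] For all $s\in L^2(\Omega)$, the solution of~\eqref{eq:pde} satisfies $\|p\|_2\ls\|s\|_0$.
\end{itemize}
This holds, for instance, if $\Omega$ is convex and $\lambda$ is Lipschitz on $\Omega$. Let $W$ be the space of all these solutions. A function $v\in W$ is continuous, and its tangential gradient and its normal flux $\lambda\nabla v\cdot n$ do not jump across interfaces.

\subsection{Vertex-based and cell-based schemes}

The primal mesh consists of polyhedral cells $c$, each contained in one $\Omega_j$, with planar faces $f$. We denote by $h_c$ the diameter of $c$, by $n$ its outward normal, and we set $h=\max_c h_c$. Each cell carries a set of \emph{nodes}, connected by oriented \emph{edges}. Each edge $e$ is paired with an oriented surface $S_e\subset\bar c$ with normal $n_e$. Two piecewise constant maps $X$ and $Y$ assign a node to almost every point of $\Omega$ and of the faces, respectively.
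\begin{itemize}
\item \emph{Vertex-based schemes.} The nodes and edges are those of the primal mesh. The dual mesh comes from the simplicial subdivision defined by an arbitrary point in each edge, face and cell. The surface $S_e$ is the part in $c$ of the dual face of $e$. Both $X(x)$ and $Y(x)$ are the vertex whose dual cell contains $x$.
\item \emph{Cell-based schemes.} There is a node $x_c$ for each cell, and a node $x_f$ in the hyperplane of each face, with $x_f\in\partial\Omega$ if $f\subset\partial\Omega$. The edges of $c$ are $e=[x_c,x_f]$, with $S_e=f$. We set $X=x_c$ on $c$ and $Y=x_f$ on $f$. If $x_f=x_c$, the two nodes are identified and the edge is omitted.
\end{itemize}
The sets on which $X$ is constant are the \emph{control volumes}. The geometry of the dual mesh enters the analysis through the offsets
\[
\xi(x)=X(x)-x\quad\text{in }\Omega,\qquad \zeta(x)=Y(x)-x\quad\text{on the faces}.
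\]
The field $\zeta$ is tangential, and it is the same on both sides of a face.

For a vector $q$ of nodal values, let $\Pi q=q\circ X$, and let $\GR q$ collect the differences of $q$ along the edges of $c$. The de Rham maps are the nodal interpolation $I$ and $(\Rc\psi)_e=\int_{S_e}\psi\cdot n_e$. In both families, the divergence theorem gives
\begin{equation}\label{eq:ibp}
\GR q\cdot\Rc\psi=\int_{\partial c}(q\circ Y)\,\psi\cdot n-\int_c\Pi q\,\dv\psi\qquad\forall\psi\in H^1(c)^d .
\end{equation}
The local Hodge operator is a symmetric positive definite matrix $\Hc$ indexed by the edges of $c$. We set
\[
a_c(q,q')=\GR q\cdot\Hc\,\GR q',\qquad a_h=\sum_c a_c,\qquad \|q\|_c^2=a_c(q,q),\qquad \|q\|_h^2=a_h(q,q).
\]
With $Q_0=\{q:\ q\circ Y=0\text{ on }\partial\Omega\}$, the scheme is to find $p_h\in Q_0$ such that
\begin{equation}\label{eq:scheme}
a_h(p_h,q)=\int_\Omega s\,\Pi q\qquad\forall q\in Q_0 .
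\end{equation}
In the cell-based case, this is the hybrid form of the saddle-point scheme with local operators $\Hc^{-1}$ (see Droniou \textit{et al.}~\cite{DEGH}): the equations at the nodes $x_f$ say that the fluxes $-\Hc\,\GR p_h$ match across faces. We study the error $\eh=Ip-p_h\in Q_0$.

\subsection{Mesh regularity and design conditions}

\begin{itemize}
\item[(M)] There is $\gamma>0$ and, for each cell $c\subset\Omega_j$, an open set $\omega_c$ with $c\subset\omega_c\subset\Omega_j$ whose closure contains the nodes of $c$. Each of $c$ and $\omega_c$ is star-shaped with respect to a ball of radius $\gamma h_c$. Moreover, $\operatorname{diam}\omega_c\le h_c/\gamma$, and no point lies in more than $1/\gamma$ of the sets $\omega_c$.
\end{itemize}
One can take $\omega_c=c$ when the nodes lie in $\bar c$. For $v\in H^2(\omega_c)$, let $\ell_cv$ be the affine function with the same mean value and mean gradient as $v$ on $c$. Then $|\partial c|\ls h_c^{d-1}$, and the Poincar\'e, trace and Morrey inequalities give, for $\tilde v=v-\ell_cv$,
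\begin{equation}\label{eq:app}
\|\nabla\tilde v\|_{L^2(\omega_c)}+h_c^{1/2}\|\nabla\tilde v\|_{L^2(\partial c)}+h_c^{d/2-1}\|\tilde v\|_{L^\infty(\omega_c)}+h_c^{(d-1)/2}[\tilde v]_{1/2}\ls h_c|v|_{H^2(\omega_c)} ,
\end{equation}
where $[\cdot]_{1/2}$ is the H\"older seminorm of exponent $1/2$ on $\omega_c$.

Let $\lambda_h$ be either the cellwise mean of $\lambda$ or $\lambda$ itself, and let $|F|_{c,*}^2=F\cdot\Hc^{-1}F$. The design conditions are as follows.
\begin{itemize}
\item[(H1)] \emph{Stability.} For $v\in H^2(\omega_c)$ and $\psi\in H^1(c)^d$,
\[
\|Iv\|_c\ls\|\nabla v\|_{L^2(\omega_c)}+h_c|v|_{H^2(\omega_c)},\qquad |\Rc\psi|_{c,*}\ls\|\psi\|_{L^2(c)}+h_c|\psi|_{H^1(c)} .
\]
\item[(H2)] \emph{$\mathbb P_0$-consistency.} $\Hc\,\GR I\ell=\Rc(\lambda_h\nabla\ell)$ for every affine function $\ell$.
\end{itemize}
By the Morrey and trace inequalities, (H1) follows from the \emph{usual stability condition}, namely that the number of edges per cell is bounded and $\Hc$ is spectrally equivalent to $h_c^{d-2}\,\mathrm{Id}$. From now on, (M), (H1) and (H2) are assumed.

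\subsection{Orthogonal meshes}

The meshes are \emph{orthogonal} if each edge $e$ is a positive multiple of $n_e$ on $S_e$. For scalar $\lambda$, the diagonal operator
\begin{equation}\label{eq:diag}
(\Hc)_{ee}=\frac1{|e|}\int_{S_e}\lambda_h
\end{equation}
then satisfies (H2). Moreover,
\[
\|Iv\|_c^2\ls[v]_{1/2}^2\sum_e|S_e|,\qquad |\Rc\psi|_{c,*}^2\ls h_c\sum_e\|\psi\|^2_{L^2(S_e)} .
\]
Hence (H1) holds for cell-based schemes, and for vertex-based schemes on simplices, with no lower bound on $|e|$ or $|S_e|$. In the cell-based case, eliminating the values at the nodes $x_f$ gives the TPFA scheme.

On orthogonal meshes, the jumps of $X$ are normal to the boundaries of the control volumes. Thus $\xi$ is curl-free, and its tangential part on the faces is $\zeta$. On any simply connected open subset of $\Omega$, we can write
\begin{equation}\label{eq:pow}
\xi=\nabla\pi,\qquad \pi=\tfrac12\big(w-|\xi|^2\big),
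\end{equation}
where $\pi$ is Lipschitz and $w$ is constant on each connected piece of a control volume. The values of $w$, defined up to a common constant, are the \emph{weights}. They are those that describe the control volumes as a power diagram.

\begin{lemma}[Small weights]\label{lem:w}
In each of the following cases, the meshes are orthogonal and~\eqref{eq:pow} holds on $\Omega$ with $\|\pi\|_{L^\infty}\ls h^2$. In the first two, the cells are convex, $x_c\in\bar c$, and $x_f$ is the projection of $x_c$ onto the hyperplane of $f$.
\begin{itemize}
\item[(a)] The scheme is cell-based, and the vertices of each cell $c$ lie on a sphere centered at $x_c$.
\item[(b)] The scheme is cell-based, and the cells are the Voronoi cells of the points $x_c$.
\item[(c)] The scheme is vertex-based, on a well-centered simplicial mesh with its circumcentric dual.
\end{itemize}
\end{lemma}

\begin{proof}
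Define $\pi$ by~\eqref{eq:pow}, with $w$ the squared radius of the sphere in case (a), and $w=0$ otherwise. Then $|\pi|\ls h^2$, and $\nabla\pi=\xi$ in each control volume. The difference between the expressions of $\pi$ in two adjacent control volumes is affine, and its gradient is the difference of the two nodes. In case (a), it vanishes at the vertices of the common face, hence on that face. In cases (b) and (c), it vanishes on the bisector of the two nodes, which contains the interface. This gives both orthogonality and the continuity of $\pi$.
\end{proof}

\section{The leading term of the error}\label{sec:alg}

\subsection{Basic estimates}

For $v\in W$ and $q\in Q_0$, the consistency error is
\[
E(v,q)=a_h(Iv,q)+\int_\Omega\Pi q\,\dv(\lambda\nabla v).
\]
Summing~\eqref{eq:ibp} over the cells gives
\begin{equation}\label{eq:eta}
E(v,q)=\sum_c\GR q\cdot\eta_c(v),\qquad \eta_c(v)=\Hc\,\GR Iv-\Rc(\lambda\nabla v).
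\end{equation}
In what follows, $z\in W$ denotes the solution of~\eqref{eq:pde} with a source $\sigma\in L^2(\Omega)$. We set $Z_c=\nabla\ell_cz$ and
\[
\cN(p,z)=\sum_c\|p\|_{H^2(\omega_c)}\|z\|_{H^2(\omega_c)}\ls\|s\|_0\|\sigma\|_0 .
\]

\begin{lemma}[Energy estimate and duality]\label{lem:basic}
We have $|\eta_c(v)|_{c,*}\ls h_c\|v\|_{H^2(\omega_c)}$ for all $v\in H^2(\omega_c)$. Moreover, $\|\eh\|_h\ls h\|s\|_0$, and
\begin{equation}\label{eq:dual}
\Big|\int_\Omega\sigma\,\Pi\eh-E(p,Iz)\Big|\ls h^2\|s\|_0\|\sigma\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
By (H2), $\eta_c(v)=\Hc\,\GR I(v-\ell_cv)-\Rc(\lambda\nabla v-\lambda_h\nabla\ell_cv)$, so the first bound follows from (H1) and~\eqref{eq:app}. Since $a_h(\eh,q)=E(p,q)$, taking $q=\eh$ gives the second. Finally,
\[
\int_\Omega\sigma\,\Pi\eh=a_h(Iz,\eh)-E(z,\eh)=E(p,Iz)-E(z,\eh),
\]
and $|E(z,\eh)|\ls h\|z\|_2\|\eh\|_h$.
\end{proof}

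\subsection{Elimination of the Hodge operator}

Define
\begin{equation}\label{eq:D}
\cD(p,z)=\sum_c\int_{\partial c}\Big[(\zeta\cdot\nabla p)(\lambda_hZ_c\cdot n)-(\zeta\cdot Z_c)(\lambda\nabla p\cdot n)\Big]-\sum_c\int_c\Big[(\xi\cdot\nabla p)\dv(\lambda_hZ_c)+s\,\xi\cdot Z_c\Big].
\end{equation}

\begin{theorem}[Leading term]\label{th:lead}
For all $p,z\in W$,
\begin{equation}\label{eq:lead}
|E(p,Iz)-\cD(p,z)|\ls h^2\cN(p,z).
\end{equation}
Consequently,
\[
\Big|\int_\Omega\sigma\,\Pi\eh-\cD(p,z)\Big|\ls h^2\|s\|_0\|\sigma\|_0\qquad\forall s,\sigma\in L^2(\Omega).
\]
\end{theorem}

In particular, if two Hodge operators satisfy (H1) and (H2) with the same meshes and the same $\lambda_h$, the two potentials differ by $O(h^2\|s\|_0)$ in $L^2$.

\begin{proof}
Fix a cell and write $\ell=\ell_cz$ and $Z=Z_c$. By (H1), \eqref{eq:app} and Lemma~\ref{lem:basic}, replacing $Iz$ by $I\ell$ in $\GR Iz\cdot\eta_c(p)$ changes this term by $O(h_c^2\|p\|_{H^2(\omega_c)}\|z\|_{H^2(\omega_c)})$. Symmetry and (H2) give $\GR I\ell\cdot\Hc\,\GR Ip=\GR Ip\cdot\Rc(\lambda_hZ)$. By~\eqref{eq:ibp} and the divergence theorem,
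\begin{align*}
\GR Ip\cdot\Rc(\lambda_hZ)&=\int_c\lambda_hZ\cdot\nabla p+\int_{\partial c}(p\circ Y-p)\,\lambda_hZ\cdot n-\int_c(p\circ X-p)\dv(\lambda_hZ),\\
\GR I\ell\cdot\Rc(\lambda\nabla p)&=\int_c\lambda Z\cdot\nabla p+\int_{\partial c}(\zeta\cdot Z)\,\lambda\nabla p\cdot n+\int_cs\,\xi\cdot Z .
\end{align*}
Let $t_X=p\circ X-p-\xi\cdot\nabla p$ and $t_Y=p\circ Y-p-\zeta\cdot\nabla p$. They vanish for affine $p$, so~\eqref{eq:app} gives
\[
\|t_X\|_{L^2(c)}+h_c^{1/2}\|t_Y\|_{L^2(\partial c)}\ls h_c^2|p|_{H^2(\omega_c)} .
\]
Subtracting the two identities, we find that $\GR I\ell\cdot\eta_c(p)$ is the contribution of $c$ to~\eqref{eq:D} plus
\[
\int_c(\lambda_h-\lambda)Z\cdot\nabla p-\int_ct_X\dv(\lambda_hZ)+\int_{\partial c}t_Y\,\lambda_hZ\cdot n .
\]
In the first term, $\lambda_h-\lambda$ is $O(h_c)$ and has zero mean, so we may replace $\nabla p$ by $\nabla(p-\ell_cp)$. The first two terms therefore sum to $O(h^2\cN(p,z))$. The function $t_Y$ is single-valued on interior faces and vanishes on $\partial\Omega$, whence
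\begin{equation}\label{eq:tY}
\sum_c\int_{\partial c}t_Y\,\lambda\nabla z\cdot n=0 .
\end{equation}
We subtract this from the sum of the third terms and use $\|\lambda_hZ-\lambda\nabla z\|_{L^2(\partial c)}\ls h_c^{1/2}\|z\|_{H^2(\omega_c)}$. This proves~\eqref{eq:lead}. The last assertion follows from~\eqref{eq:dual}.
\end{proof}

\section{Second-order $L^2$-error estimates}\label{sec:L2}

We consider three situations.
\begin{itemize}
\item[(C1)] $\lambda_h$ is the cellwise mean, $\int_f\zeta=0$ for all faces, and $\int_c\xi=0$ for all cells.
\item[(C2)] $\lambda_h$ is the cellwise mean, $\int_f\zeta=0$ for all faces, and $\xi=\nabla\pi$ on $\Omega$ with $\|\pi\|_{L^\infty}\ls h^2$.
\item[(C3)] The meshes are orthogonal and $\xi=\nabla\pi$ on $\Omega$ with $\|\pi\|_{L^\infty}\ls h^2$. Moreover, $\lambda_h=\lambda=\kappa\lambda_0$ is scalar, where $\kappa>0$ is constant on each $\Omega_j$ and $\lambda_0\in W^{2,\infty}(\Omega)$.
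\end{itemize}
The barycentric dual mesh satisfies (C1). Case (C3) includes piecewise constant and smooth scalar conductivities. To treat it with only $H^2$-regularity, we need a weighted form of an identity of Grisvard~\cite{Gr} and of Costabel and Dauge~\cite{CD}. It is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:jac}
Let $\lambda=\kappa\lambda_0$ be as in (C3), let $p,z\in W$, and let $\theta\in W^{1,\infty}(\Omega)$. Then
\[
\sum_j\int_{\Omega_j}\kappa\,\nabla\theta\cdot(D^2p\,\nabla z-\Delta p\,\nabla z)=-\sum_j\int_{\Omega_j}\kappa\,\theta\,(D^2p:D^2z-\Delta p\,\Delta z).
\]
\end{lemma}

\begin{proposition}[Geometric cancellation]\label{prop:canc}
Assume (C1), (C2) or (C3). For all $p,z\in W$ and all $u$ with $\|u\|_1<\infty$,
\begin{align}
\Big|E(p,Iz)+\int_\Omega s\,\xi\cdot\nabla z\Big|&\ls h^2\cN(p,z),\label{eq:c1}\\
\Big|\int_\Omega u\,\xi\cdot\nabla z\Big|&\ls h^2\sum_c\|u\|_{H^1(c)}\|z\|_{H^2(c)} .\label{eq:c2}
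\end{align}
\end{proposition}

\begin{proof}
(i) \emph{Proof of~\eqref{eq:c2}.} It suffices to bound the left-hand side by $h^2\sum_j\|u\nabla z\|_{W^{1,1}(\Omega_j)}$. In case (C1), subtract from $u\nabla z$ its mean on each cell and use the $L^1$-Poincar\'e inequality. In the other cases, write $\xi=\nabla\pi$, integrate by parts on each $\Omega_j$, and use the trace inequality from $W^{1,1}(\Omega_j)$ to $L^1(\partial\Omega_j)$.

(ii) \emph{Proof of~\eqref{eq:c1} under (C1) or (C2).} By~\eqref{eq:lead}, we can replace $E(p,Iz)$ by $\cD(p,z)$. Since $\dv(\lambda_hZ_c)=0$, the cell integrals in~\eqref{eq:D} contribute $-\int_\Omega s\,\xi\cdot\nabla z+O(h^2\cN(p,z))$. On a face $f$ of $c$, let $\Phi$ be the mean of $\lambda\nabla z\cdot n$, and let $Z_f$ be the mean of the tangential gradient of $z$. Then
\[
\sum_c\int_{\partial c}\big[(\zeta\cdot\nabla p)\,\Phi-(\zeta\cdot Z_f)(\lambda\nabla p\cdot n)\big]=0,
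\]
because the two sides of an interior face cancel and the tangential gradients vanish on $\partial\Omega$. We subtract this and use $\int_f\zeta=0$. With $G_c=\nabla\ell_cp$, the face integrals in~\eqref{eq:D} become
\[
\sum_c\int_{\partial c}\Big[\big(\zeta\cdot(\nabla p-G_c)\big)(\lambda_hZ_c\cdot n-\Phi)-\big(\zeta\cdot(Z_c-Z_f)\big)(\lambda\nabla p-\lambda_hG_c)\cdot n\Big].
\]
We have $|\zeta|\ls h_c$. By~\eqref{eq:app} and Jensen's inequality, each of the four differences (the tangential part in the case of $Z_c-Z_f$) is bounded in $L^2(\partial c)$ by $Ch_c^{1/2}$ times the corresponding $H^2(\omega_c)$-norm. The sum is thus $O(h^2\cN(p,z))$.

(iii) \emph{Proof of~\eqref{eq:c1} under (C3).} On a cell, the matrix field $A=\lambda(Z_c\otimes\nabla p-\nabla p\otimes Z_c)$ is skew-symmetric and in $H^1(c)$. The face integrand in~\eqref{eq:D} is $n\cdot A\zeta$. Since $\xi$ is curl-free with tangential part $\zeta$, Green's formula for the curl gives
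\[
\int_{\partial c}n\cdot A\zeta=\int_c\sum_{k,l}(\partial_kA_{kl})\,\xi_l=\int_c\xi\cdot\big[\dv(\lambda Z_c)\nabla p+\lambda D^2p\,Z_c+sZ_c\big].
\]
The first and last terms cancel the cell integral in~\eqref{eq:D}. Therefore
\begin{equation}\label{eq:Dorth}
\cD(p,z)=\sum_c\int_c\lambda\,\xi\cdot D^2p\,Z_c=\sum_j\int_{\Omega_j}\lambda\nabla\pi\cdot D^2p\,\nabla z+O(h^2\cN(p,z)).
\end{equation}
Apply Lemma~\ref{lem:jac} with $\theta=\lambda_0\pi$, noting that $\lambda\nabla\pi=\kappa\nabla\theta-\kappa\pi\nabla\lambda_0$. It shows that $D^2p\,\nabla z$ can be replaced by $\Delta p\,\nabla z$ in the last integral, at a cost of $O(\|\pi\|_{L^\infty}\cN(p,z))$. Finally, $\lambda\Delta p=-s-\nabla\lambda\cdot\nabla p$ on each $\Omega_j$, and we use~\eqref{eq:c2} with $u=\nabla\lambda\cdot\nabla p$.
\end{proof}

\begin{theorem}[$L^2$-error estimate]\label{th:L2}
Assume (R), (M), (H1), (H2), and one of (C1), (C2), (C3). If $s$ is in $H^1$ on each $\Omega_j$, then
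\begin{equation}\label{eq:L2}
\|\Pi(Ip-p_h)\|_0\ls h^2\|s\|_1 .
\end{equation}
\end{theorem}

\begin{proof}
Combine~\eqref{eq:dual}, \eqref{eq:c1} and~\eqref{eq:c2} with $u=s$, and take $\sigma=\Pi\eh$.
\end{proof}

The same bound follows for $\|p-Lp_h\|_0$ whenever the linear reconstruction $L$ satisfies $\|Lq\|_0\ls\|\Pi q\|_0$ and $\|v-LIv\|_0\ls h^2\|v\|_2$.

\begin{corollary}[Two-point schemes]\label{cor:tp}
Under (R) and (M), estimate~\eqref{eq:L2} holds for the following schemes:
\begin{itemize}
\item[(a)] TPFA with circumcenters on any planar triangulation without obtuse angles, using the cellwise means of a piecewise Lipschitz scalar conductivity;
\item[(b)] TPFA on any mesh as in Lemma~\ref{lem:w}(a) or (b), in particular on Voronoi meshes and on tetrahedra containing their circumcenters, with $\lambda_h=\lambda$ as in (C3);
\item[(c)] DEC on any well-centered simplicial mesh, with $\lambda_h=\lambda$ as in (C3).
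\end{itemize}
\end{corollary}

\begin{proof}
Use~\eqref{eq:diag} and Lemma~\ref{lem:w}. In case (a), $x_f$ is the midpoint of $f$, so (C2) holds. In the other cases, (C3) holds.
\end{proof}

In cases (a) and (c), assumption (M) is just shape regularity. The circumcenters may also leave their cells, as the next result shows. It is proved in Appendix~\ref{app:B}.

\begin{proposition}[Delaunay meshes]\label{prop:del}
Let $\lambda=1$ and consider a conforming simplicial mesh. Let $x_c$ and $x_f$ be the circumcenters of the cells and faces, with $x_f\in\partial\Omega$ for boundary faces. Set $d_{c,f}=(x_f-x_c)\cdot n$, and assume that $d_f=\sum_{c\supset f}d_{c,f}$ is positive for every face. Assume (R), and (M) with $\bar\omega_c$ also containing the circumcenters of the neighbors of $c$. Then the TPFA scheme with transmissibilities $|f|/d_f$ satisfies~\eqref{eq:L2}.
\end{proposition}

\begin{remark}[Other data]
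The DEC scheme of~\cite{ST} uses point values of the source and nonzero boundary values. For $\lambda=1$ and under (C3), neither affects the order.

If $s\in H^2(\Omega)$ is replaced by $s\circ X$ in~\eqref{eq:scheme}, then $\int_\Omega\sigma\,\Pi p_h$ changes by $\int_\Omega(s\circ X-s)\,\Pi z_h$, where $z_h$ is the discrete solution with source $\sigma$. Lemma~\ref{lem:basic} and~\eqref{eq:app} give $\|\Pi z_h-z\|_0\ls h\|\sigma\|_0$. The change is thus $\int_\Omega z\,\nabla\pi\cdot\nabla s+O(h^2\|s\|_2\|\sigma\|_0)$, and an integration by parts shows that it is $O(h^2\|s\|_2\|\sigma\|_0)$.

If $p\in H^3(\Omega)$ has nonzero boundary values, imposed at the boundary nodes, then the sum~\eqref{eq:tY} equals $\int_{\partial\Omega}t_Y\,\partial_nz$. This is bounded by $Ch^{3/2}\|z\|_2$ times the $L^2$-norm of $D^2p$ on a boundary strip of width $Ch$, hence by $Ch^2\|p\|_3\|z\|_2$. The last integral in~\eqref{eq:Dorth} can be integrated by parts directly. The error is therefore $O(h^2\|p\|_3)$.
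\end{remark}

\section{A necessary and sufficient condition}\label{sec:iff}

In this section, $\lambda$ is a constant matrix and the partition is $\{\Omega\}$. For a symmetric matrix $Q$, define a cellwise constant vector field $T(Q)$ by
\begin{equation}\label{eq:T}
|c|\,T(Q)|_c=\int_{\partial c}\big[(\zeta\cdot Qx)\,\lambda n-(\lambda n\cdot Qx)\,\zeta\big]+\operatorname{tr}(\lambda Q)\int_c\xi .
\end{equation}
For affine functions with gradients $G$ and $Z$, (H2) and~\eqref{eq:ibp} show that $a_c$ takes the value $|c|\lambda Z\cdot G+\int_{\partial c}(\zeta\cdot G)(\lambda Z\cdot n)$. This expression is therefore symmetric in $G$ and $Z$. It follows that~\eqref{eq:T} does not depend on the choice of the origin, and that $|T(Q)|\ls h|Q|$.

\begin{theorem}[Characterization of the rate]\label{th:iff}
Consider a sequence of schemes satisfying (M), (H1) and (H2) uniformly, and numbers $\alpha_h\ge h^2$. The following statements are equivalent.
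\begin{itemize}
\item[(i)] For every exact solution $p\in C_c^\infty(\Omega)$, we have $\|\Pi\eh\|_0=O(\alpha_h)$.
\item[(ii)] For every ball $B$ with closure in $\Omega$ and every symmetric matrix $Q$,
\[
\|\dv T(Q)\|_{H^{-2}(B)}+\|\xi\|_{H^{-2}(B)}=O(\alpha_h).
\]
\end{itemize}
If $\lambda=1$ and the meshes are orthogonal, they are also equivalent to the following.
\begin{itemize}
\item[(iii)] For every such ball, the weights satisfy $\inf_{t\in\R}\|w-t\|_{L^2(B)}=O(\alpha_h)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $p\in C_c^\infty(\Omega)$; in this proof, constants may depend on $p$. Expand $\nabla p$ to first order about a point of each cell in~\eqref{eq:D}. The constant term gives no contribution, by the symmetry just noted. Hence
\[
\cD(p,z)=\int_\Omega T(D^2p)\cdot\nabla z+O(h^2\|z\|_1).
\]
Write $T(Q)=\sum_{k,l}Q_{kl}T^{kl}$ with $T^{kl}=T^{lk}$, and let $\bar\xi$ be the cellwise mean of $\xi$. In the sum $\sum_mT(\partial_mD^2p)_m$, the face integrals of~\eqref{eq:T} cancel, since third derivatives are symmetric. This sum therefore equals $-\bar\xi\cdot\nabla s$. Moreover,
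\begin{equation}\label{eq:xibar}
\Big|\int_\Omega(\xi-\bar\xi)\cdot v\Big|\ls h^2\|v\|_1\qquad\forall v\in H^1(\Omega)^d .
\end{equation}
The product rule and Theorem~\ref{th:lead} now give
\begin{equation}\label{eq:rep}
\int_\Omega\sigma\,\Pi\eh=\sum_{k,l}\int_\Omega T^{kl}\cdot\nabla(z\,\partial_k\partial_lp)+\int_\Omega z\,\xi\cdot\nabla s+O(h^2\|\sigma\|_0).
\end{equation}

Assume (ii). By a partition of unity, we may suppose that $p$ is supported in a ball $B$. Then $z\,\partial_k\partial_lp$ and $z\nabla s$ are in $H_0^2(B)$, with norms $O(\|\sigma\|_0)$, and~\eqref{eq:rep} gives (i).

Assume (i), and take $z\in C_c^\infty(B)$, so that $\|\sigma\|_0\ls\|z\|_2$. If $p=\frac12x\cdot Qx$ on $B$, then~\eqref{eq:rep} gives the bound on $\dv T(Q)$. Next, take $p$ equal on $B$ to a cubic polynomial for which $\nabla s$ is a coordinate vector. The first term in~\eqref{eq:rep} is already bounded, so we obtain the bound on $\xi$.

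For orthogonal meshes and $\lambda=1$, the computation leading to~\eqref{eq:Dorth} gives $T(Q)=Q\bar\xi$. By~\eqref{eq:xibar}, (ii) then reads $\|D^2\pi\|_{H^{-2}(B)}+\|\nabla\pi\|_{H^{-2}(B)}=O(\alpha_h)$. We use the inequalities of Ne\v cas (see~\cite{AG}):
\[
\|v\|_{H^{-1}(B)}\ls\|v\|_{H^{-2}(B)}+\|\nabla v\|_{H^{-2}(B)},\qquad \inf_{t\in\R}\|v-t\|_{L^2(B)}\ls\|\nabla v\|_{H^{-1}(B)} .
\]
They show that (ii) implies $\inf_t\|\pi-t\|_{L^2(B)}=O(\alpha_h)$, and the converse is immediate. Since $w=2\pi+O(h^2)$, this is (iii).
\end{proof}

The following examples show that the two conditions in (ii) are independent. In both, $\lambda=1$, $\Omega=(0,1)^d$, and the primal mesh is Cartesian with step $h$. We write $\mathbf i_k$ for the coordinate vectors.

\begin{example}[Orthogonal meshes]
Take the TPFA scheme with $x_c$ shifted by $\frac h4\mathbf i_1$ from the center of $c$. Then $\bar\xi=\frac h4\mathbf i_1$ and $\dv T(Q)=0$. Choosing $p$ cubic on $B$ in~\eqref{eq:rep} gives $\|\Pi\eh\|_0\gtrsim h$ for small $h$. The same holds for the vertex-based scheme when the dual grid is shifted by $\frac h4\mathbf i_1$. Such a loss of order is known in one dimension~\cite{O09}, and was observed numerically for hybrid schemes in~\cite{DN}.
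\end{example}

\begin{example}[Barycentric cell points]
Take a cell-based scheme with $x_c$ at the center of $c$, so that $\bar\xi=0$. On faces normal to $\mathbf i_2$, shift $x_f$ from the center of $f$ by $h\beta\,\mathbf i_1$, where $\beta=\frac14x_c\cdot\mathbf i_1$. On the other faces, take the center. Let $\mathsf F$ and $\mathsf N$ be the matrices with rows $|f|n^T$ and $(x_f-x_c)^T$. The shifts on opposite faces cancel, so $\mathsf F^T\mathsf N=|c|\,\mathrm{Id}$, as for a barycentric mesh. Let $\mathsf P$ be the orthogonal projector onto the range of $\mathsf N$. The standard mimetic choice
\[
\Hc=|c|^{-1}\mathsf F\mathsf F^T+h^{d-2}(\mathrm{Id}-\mathsf P)
\]
satisfies $\Hc\mathsf N=\mathsf F$, which is (H2). It is positive definite for each $\beta\in[0,\frac14]$, hence uniformly stable by scaling and compactness. Formula~\eqref{eq:T} gives $T(Q)=h\beta(Q_{12}\mathbf i_2-Q_{22}\mathbf i_1)$. For $Q=\mathbf i_2\otimes\mathbf i_2$, we get $\dv T(Q)=-h/4+O(h^2)$ in $H^{-2}(B)$. Choosing $p=x_2^2/2$ on $B$ in~\eqref{eq:rep} again gives $\|\Pi\eh\|_0\gtrsim h$.
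\end{example}

\section{Maximum-norm error estimate}\label{sec:max}

In this section, $\lambda$ is Lipschitz on $\Omega$, the partition is $\{\Omega\}$, and $h\le\frac12$. Thus $W=H^2(\Omega)\cap H_0^1(\Omega)$. Products of nodal vectors and functions are taken node by node, and $\bar q_c$ is the mean of $\Pi q$ on $c$. We add two assumptions.
\begin{itemize}
\item[(Q)] We have $h_c\gtrsim h$, and every nonempty control volume has measure $\gtrsim h^d$.
\item[(H3)] For all nodal vectors $m$ and $q$, with the maximum taken over the nodes of $c$,
\[
\|m(q-\bar q_c)\|_c\ls\max|m|\,\|q\|_c,\qquad \|q\circ Y-\bar q_c\|_{L^2(\partial c)}\ls h_c^{1/2}\|q\|_c .
\]
\end{itemize}
Condition (H3) follows from the usual stability condition, under which $\|q\|_c$ is equivalent to $h_c^{d/2-1}$ times the oscillation of $q$ on the nodes of $c$. It also holds for TPFA with arbitrarily small faces, since then $\bar q_c=q(x_c)$ and $\|q\|_c^2$ is equivalent to $\sum_f|f|\,|x_f-x_c|^{-1}(q(x_f)-q(x_c))^2$.

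\begin{lemma}[Discrete product rules]\label{lem:prod}
Let $h\ls\rho\ls1$, and let $\chi$ be smooth on $\R^d$ with $\rho^k|D^k\chi|\ls1$ near $\bar\Omega$ for $k\le2$. Let $\chi_c$ be a value of $\chi$ in $c$, and set $b_c(q)=\|\Pi q\|_{L^2(c)}+h\|q\|_c$. For $q,v\in Q_0$,
\begin{gather}
\|(\chi-\chi_c)q\|_c\ls\rho^{-1}b_c(q),\qquad \|(\chi^2-\chi_c^2)q\|_c\ls(|\chi_c|+h/\rho)\,\rho^{-1}b_c(q),\label{eq:p1}\\
\chi_c^2\|q\|_c^2\le2a_c(q,\chi^2q)+C\rho^{-2}b_c(q)^2,\label{eq:p2}\\
|a_h(\chi v,q)-a_h(v,\chi q)|\ls\sum_{c\in\mathcal C}\big(\rho^{-1}\|v\|_c+\rho^{-2}\|\Pi v\|_{L^2(c)}\big)\,b_c(q),\label{eq:p3}
\end{gather}
where $\mathcal C$ is the set of cells such that $\chi$ is not constant on $\omega_c$.
\end{lemma}

\begin{proof}
Let $m=\chi-\chi_c$. We have $\max|m|\ls h/\rho$ and, by (H1), $\|Im\|_c\ls h^{d/2}/\rho$. Also, $|\bar q_c|\ls h^{-d/2}\|\Pi q\|_{L^2(c)}$. The first bound in~\eqref{eq:p1} follows from (H3) and $mq=\bar q_cm+m(q-\bar q_c)$. The same argument for $m^2$ gains a factor $h/\rho$, and $\chi^2-\chi_c^2=m^2+2\chi_cm$ gives the second bound. Young's inequality then yields~\eqref{eq:p2}.

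The same splitting gives
\[
a_c(\chi v,q)-a_c(v,\chi q)=\bar v_c\,a_c(I\chi,q)-\bar q_c\,a_c(v,I\chi)+O\big(h\rho^{-1}\|v\|_c\|q\|_c\big),
\]
and the left-hand side vanishes for $c\notin\mathcal C$. The last two terms obey~\eqref{eq:p3}. For the first, set $F=\lambda\nabla\chi$ and use~\eqref{eq:ibp} to write
\[
a_c(I\chi,q)=\GR q\cdot\eta_c(\chi)-\int_c\Pi q\,\dv F+\int_{\partial c}(q\circ Y)\,F\cdot n .
\]
After multiplication by $\bar v_c$, the first two terms are $O(\rho^{-2}\|\Pi v\|_{L^2(c)}b_c(q))$. Since $\sum_c\int_{\partial c}((vq)\circ Y)\,F\cdot n=0$, we may replace $\bar v_c$ by $\bar v_c-v\circ Y$ in the sum of the third terms. We conclude with (H3), which gives $\|\bar v_c-v\circ Y\|_{L^2(\partial c)}\ls h^{1/2}\|v\|_c$ and $\|q\circ Y\|_{L^2(\partial c)}\ls h^{-1/2}b_c(q)$.
\end{proof}

\begin{theorem}[Maximum-norm estimate]\label{th:max}
Assume (R), (M), (Q), (H1)--(H3), and one of (C1), (C2), (C3). If $M=\|p\|_{W^{2,\infty}(\Omega)}+\|s\|_{W^{1,\infty}(\Omega)}$ is finite, then
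\[
\|\Pi(Ip-p_h)\|_{L^\infty(\Omega)}\ls M\,h^2|\log h| .
\]
\end{theorem}

\begin{proof}
Fix a node $x_0$ with nonempty control volume $V$. Let $\delta=1_V/|V|$, and let $\Gamma_h$ be the discrete solution with source $\delta$. Then $a_h(\Gamma_h,q)=q(x_0)$ for $q\in Q_0$, so that $\eh(x_0)=E(p,\Gamma_h)$. By Proposition~\ref{prop:canc} and Lemma~\ref{lem:basic}, for $v\in W$ and $r\in Q_0$,
\begin{equation}\label{eq:key}
|E(p,Iv+r)|\ls M\,h^{1+d/2}\sum_c\big(h\|v\|_{H^2(\omega_c)}+\|r\|_c\big).
\end{equation}
It remains to decompose $\Gamma_h$ in this form. We write $B_\rho$ for the intersection of $\Omega$ with the ball of radius $\rho$ centered at $x_0$, and $\Lambda=|\log h|$.

\smallskip
\emph{Three dimensions.} (i) \emph{Size of $\Gamma_h$.} Let $\sigma$ be supported in $B_\rho$, with $h\le\rho\ls1$. The embedding $H^1\subset L^6$, assumption (R), and Agmon's inequality $\|z\|_{L^\infty}^2\ls\|z\|_1\|z\|_2$ give
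\begin{equation}\label{eq:zloc}
\rho^{-2}\|z\|_{L^2(B_\rho)}+\rho^{-1}\|z\|_1+\|z\|_2+\rho^{-1/2}\|z\|_{L^\infty}\ls\|\sigma\|_0 .
\end{equation}
For $q\in Q_0$, we have $\int_\Omega\sigma\,\Pi q=\sum_c\GR q\cdot\Rc(\lambda\nabla z)\ls\rho\|\sigma\|_0\|q\|_h$ by~\eqref{eq:ibp} and (H1). Hence, using (Q) for the second bound,
\begin{equation}\label{eq:sob}
\|\Pi q\|_{L^2(B_\rho)}\ls\rho\|q\|_h,\qquad |q(x_0)|\ls h^{-1/2}\|q\|_h .
\end{equation}
If $z_h$ is the discrete solution with source $\sigma$, then Lemma~\ref{lem:basic} gives
\[
\Big|\int_\Omega\sigma\,\Pi\Gamma_h\Big|=|z_h(x_0)|\ls\|z\|_{L^\infty}+h^{-1/2}\|Iz-z_h\|_h\ls\rho^{1/2}\|\sigma\|_0 .
\]
We have thus shown that
\begin{equation}\label{eq:Gam}
\|\Gamma_h\|_h\ls h^{-1/2},\qquad \|\Pi\Gamma_h\|_{L^2(B_\rho)}\ls\rho^{1/2}.
\end{equation}

(ii) \emph{Dyadic pieces.} Let $\rho_j=2^jKh$, where $K$ is a large constant depending on $\gamma$. Take a smooth dyadic partition of unity $(\chi_j)_{0\le j\le J}$ on $\bar\Omega$, with $J\ls\Lambda$. Here $\chi_j$ vanishes for $|x-x_0|\ge2\rho_j$ and, if $j\ge1$, for $|x-x_0|\le\rho_j/2$. Fix $j$, write $\rho=\rho_j$, and let $\mathcal C$ be the set associated with $\chi_j$ in Lemma~\ref{lem:prod}. Its cells lie in $B_{3\rho}$, and
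\[
\sum_{c\in\mathcal C}\|\Gamma_h\|_c^2\ls\rho^{-1}.
\]
For $j=0$, this follows from~\eqref{eq:Gam}. For $j\ge1$, take a cutoff $\chi$ that equals $1$ on these cells and is supported in $\{\rho/4\le|x-x_0|\le4\rho\}$. Then $a_h(\Gamma_h,\chi^2\Gamma_h)=0$, so~\eqref{eq:p2} and~\eqref{eq:Gam} bound the sum by $C\rho^{-2}(\rho+h)$.

Next, $a_h(\Gamma_h,\chi_jq)=\chi_j(x_0)q(x_0)$. This vanishes for $j\ge1$, and it is $O(h^{-3/2}\|\Pi q\|_{L^2(V)})$ for $j=0$. Thus~\eqref{eq:p3} yields
\[
|a_h(\chi_j\Gamma_h,q)|\ls\rho^{-3/2}\big(\|\Pi q\|_{L^2(B_{3\rho})}^2+h^2\|q\|_h^2\big)^{1/2}\qquad\forall q\in Q_0 .
\]
Let $y\in Q_0$ be the Riesz representative of this linear form for the Hilbert norm on the right, and let $\sigma=1_{B_{3\rho}}\Pi y$. Then $\|\sigma\|_0+h\|y\|_h\ls\rho^{-3/2}$ and $\chi_j\Gamma_h=z_h+h^2y$. By Lemma~\ref{lem:basic},
\[
\chi_j\Gamma_h=Iz+r,\qquad \|r\|_h\ls h\rho^{-3/2}.
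\]

(iii) \emph{Localization.} Let $\chi$ be a cutoff equal to $1$ for $|x-x_0|\le2\rho$ and to $0$ for $|x-x_0|\ge3\rho$. Then $\chi_j\Gamma_h=I(\chi z)+\chi r$. By~\eqref{eq:zloc}, $\|\chi z\|_2\ls\rho^{-3/2}$. By~\eqref{eq:p1} and~\eqref{eq:sob}, $\|\chi r\|_h\ls h\rho^{-3/2}$. Only $O((\rho/h)^3)$ cells contribute to~\eqref{eq:key}, so the Cauchy--Schwarz inequality gives $|E(p,\chi_j\Gamma_h)|\ls Mh^2$. Summing over $j$ proves the estimate.

\smallskip
\emph{Two dimensions.} Let $\Gamma\in W$ be the exact solution with source $\delta$, and set $r=I\Gamma-\Gamma_h$. The inequality $\|v\|_{L^t}\ls\sqrt t\,\|v\|_1$, with $t=2+\Lambda$, gives $\int_\Omega\delta|v|\ls\Lambda^{1/2}\|v\|_1$. Hence $\|\Gamma\|_1\ls\Lambda^{1/2}$. Moreover, $\|\Gamma\|_2\ls h^{-1}$ and $\|r\|_h\ls1$. By~\eqref{eq:dual} and~\eqref{eq:c1},
\[
\Big|\int_\Omega\sigma\,\Pi r\Big|\ls h\int_\Omega\delta|\nabla z|+h\|\sigma\|_0\ls h\Lambda^{1/2}\|\sigma\|_0 .
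\]
Therefore $\sum_cb_c(r)^2\ls h^2\Lambda$.

Let $\mu_c=h+\operatorname{dist}(x_0,c)$, and let $\chi$ be either component of $x-x_0$. The source of $\chi\Gamma$ has $L^2$-norm $O(1+\|\Gamma\|_1)$. Applying (R) to both functions $\chi\Gamma$, we obtain $\sum_c\mu_c^2\|\Gamma\|_{H^2(\omega_c)}^2\ls\Lambda$. Now use~\eqref{eq:p1} and~\eqref{eq:p2} with $\rho=1$, together with $a_h(r,\chi^2r)=E(\Gamma,\chi^2r)$. Summing over the two components gives
\[
\sum_c\mu_c^2\|r\|_c^2\ls\sum_ch\mu_c\|\Gamma\|_{H^2(\omega_c)}\big(\mu_c\|r\|_c+b_c(r)\big)+\sum_cb_c(r)^2 .
\]
By Young's inequality, the left-hand side is $O(h^2\Lambda)$. Since $\sum_c\mu_c^{-2}\ls h^{-2}\Lambda$, the Cauchy--Schwarz inequality in~\eqref{eq:key} gives $|E(p,I\Gamma-r)|\ls Mh^2\Lambda$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For stable and consistent CDO schemes, second-order convergence of the potential is a property of the dual mesh, and the choice of Hodge operator plays no role in it. It holds for barycentric, circumcentric and Voronoi meshes with no symmetry assumption. On quasi-uniform meshes, it also holds pointwise up to a logarithm. It can fail on other dual meshes, including orthogonal ones.

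Some questions remain. The characterization in Theorem~\ref{th:iff} is proved for constant conductivity and for solutions supported away from the boundary; up to the boundary, we have only the sufficient conditions of Theorem~\ref{th:L2}. We do not know whether the logarithm in Theorem~\ref{th:max} is needed under its regularity assumptions. It would also be of interest to extend Theorem~\ref{th:lead} to differential forms of higher degree.

\appendix

\section{Proof of Lemma~\ref{lem:jac}}\label{app:A}

Set $U=\nabla p$, $V=\theta\nabla z$, and $\{u,v\}_{kl}=\partial_lu\,\partial_kv-\partial_ku\,\partial_lv$. By the product rule, the lemma states that
\[
J(\theta):=\sum_j\int_{\Omega_j}\kappa\sum_{k,l}\{U_k,V_l\}_{kl}=0 .
\]
This expression is linear in $\theta$ and invariant under rotations of the coordinates. If $u,v\in H^1(\R^d)$, then $\{u,v\}_{kl}$ has zero integral over $\R^d$. If $k,l<d$, it also has zero integral over each half-space $\{\pm x_d>0\}$. Both facts follow by density of smooth functions.

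Let $\Sigma$ be the union of the $(d-2)$-dimensional edges of the polyhedra $\Omega_j$. Suppose first that $\theta$ vanishes near $\Sigma$. By a partition of unity, we may assume that $\theta$ is supported in a small ball of one of three kinds. If the ball lies in one $\Omega_j$, then $J(\theta)=0$ by the first fact.

Suppose next that the ball is cut by an interface $\{x_d=0\}$. The terms with $k=l$ are zero, and those with $k,l<d$ vanish on each side. If $k<d=l$, then $U_k$ and $\kappa V_d$ do not jump across the interface. If $l<d=k$, then $\kappa U_d$ and $V_l$ do not jump. In both cases, the two functions are in $H^1$ on the ball, and the integral vanishes.

If the ball is cut by a boundary face $\{x_d=0\}$, the tangential components $U_k$ and $V_l$, $k,l<d$, have zero trace. We extend them by zero, extend the normal components by reflection, and conclude in the same way.

For general $\theta$, let $\varrho=\operatorname{dist}(\cdot,\Sigma)$. For small $t>0$, let $\chi_t$ be $\log(\varrho/t^2)/|\log t|$ truncated to $[0,1]$. Then $\nabla\chi_t$ is supported in $\{t^2\le\varrho\le t\}$, and $|\nabla\chi_t|\le2/(\varrho|\log\varrho|)$. By the logarithmic Hardy inequality in the planes normal to each edge, $v/(\varrho\log\varrho)$ is square integrable near $\Sigma$ for $v\in H^1(\Omega_j)$. Dominated convergence then gives $\chi_tV\to V$ in $H^1(\Omega_j)^d$ as $t\to0$. Hence $J(\theta)=\lim_{t\to0}J(\chi_t\theta)=0$. \qed

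\section{Proof of Proposition~\ref{prop:del}}\label{app:B}

For a face $f$ between $c$ and $c'$, let $[q]_f=q(x_{c'})-q(x_c)$. On the boundary, replace $x_{c'}$ by $x_f$, where $q$ vanishes. The two-point bilinear form and its consistency error are
\[
a_h^\circ(q,q')=\sum_f\frac{|f|}{d_f}[q]_f[q']_f,\qquad E^\circ(v,q)=\sum_f[q]_f\,\eta_f(v),\qquad \eta_f(v)=\frac{|f|}{d_f}[Iv]_f-\int_f\nabla v\cdot n .
\]
Since $\eta_f$ vanishes on affine functions, \eqref{eq:app} gives $\sum_{f\subset\partial c}d_f|f|^{-1}\eta_f(v)^2\ls h_c^2|v|_{H^2(\omega_c)}^2$. The proof of Lemma~\ref{lem:basic} thus applies, and~\eqref{eq:dual} holds with $E^\circ$ in place of $E$.

Now let $a_h$ and $E$ be defined with the diagonal matrix $(\Hc)_{ff}=|f|/d_{c,f}$, whose entries may be negative. It satisfies (H2), and $|\Hc|$ satisfies (H1). Lemma~\ref{lem:w}(a) provides $\pi$ regardless of the signs. The proofs of~\eqref{eq:lead} and Proposition~\ref{prop:canc} use positivity only in the Cauchy--Schwarz inequality, which we apply with $|\Hc|$. Hence $|E(p,Iz)|\ls h^2\|s\|_1\|\sigma\|_0$.

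It remains to bound $E(p,Iz)-E^\circ(p,Iz)=a_h(Ip,Iz)-a_h^\circ(Ip,Iz)$. Only interior faces with $d_1=d_{c,f}\ne0$ and $d_2=d_{c',f}\ne0$ contribute. Label the two cells so that $|d_1|\le|d_2|$. A direct computation shows that the contribution of $f$ is
\[
\frac{|f|\,d_f}{d_1d_2}\,\nu(p)\,\nu(z),\qquad \nu(v)=v(x_f)-v(x_c)-\frac{d_1}{d_f}\big(v(x_{c'})-v(x_c)\big).
\]
The functional $\nu$ vanishes on affine functions, so $\nu(v)^2\le2(|d_1|+d_1^2/d_f)\,[v-\ell_cv]_{1/2}^2$. Since $d_f\le2|d_2|$, we get
\[
\frac{d_f}{|d_1d_2|}\,\nu(v)^2\le6\,[v-\ell_cv]_{1/2}^2 .
\]
By~\eqref{eq:app} and $|\partial c|\ls h_c^{d-1}$, the sum of all contributions is $O(h^2\cN(p,z))$. This proves~\eqref{eq:L2}. \qed

\end{document}
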